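\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\peplan}{\textsc{Partially Embedded Planarity}}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\last}{last}

\title{A Short Partially Embedded Planarity Test\\Based on Face Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
\peplan{} asks whether a prescribed planar drawing of a subgraph $H$ can be
completed to a planar drawing of the whole graph $G$. The problem is solvable in
linear time. The first proof of this, by Angelini et al.~\cite{abf}, is long. The
second, by Fink, Rutter, and Sandhya~\cite{frs}, rebuilds the vertex-addition
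planarity test on an augmented PC-tree. We give a short proof that modifies no
data structure. The drawing of $H$ becomes a constraint on the rotation of each
vertex, and constraints of the same form are handed down to the blocks of $G$ and
to the skeletons of their SPQR-trees. Each skeleton is then embedded on its own,
by trying two mirror images or by merging two cyclic orders. Correctness rests on
one observation: if each face of a solution is colored by the face of $H$
containing it, then every block and every skeleton inherits this coloring. Both
graphs may be disconnected, and we assume only standard results on unconstrained
planar graphs.

\section{Introduction}

A \emph{partial representation extension problem} asks us to finish a
representation of a graph, part of which has been chosen in advance. Its
difficulty depends on the kind of representation: interval representations can be
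extended efficiently~\cite{kkv}, whereas extending planar straight-line drawings
is NP-hard~\cite{pat}. For planar drawings whose edges are arbitrary curves, the
problem is called \peplan. It has a Kuratowski-type characterization~\cite{jkr}
and can be solved in linear time~\cite{abf,frs}. Our subject is a simpler proof of
this time bound.

\paragraph{Prior Work.}
Angelini et al.~\cite{abf} show that an extension has to respect two things, the
order of the prescribed edges around each vertex and the side of each prescribed
cycle on which the other prescribed vertices lie. For biconnected $G$, they prove
that these conditions can be checked on each skeleton of the SPQR-tree separately.
Doing so in linear time, and for all graphs, takes a sequence of special cases and
several auxiliary structures.

Fink, Rutter, and Sandhya~\cite{frs} gave the simplest proof known to us. They
replace the condition on cycles by \emph{color-constraints} on rotations and build
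these into the vertex-addition test~\cite{bl,ht08}. This needs PC-trees with new
node types, a modified update with its own time analysis, an intersection test, a
rule that propagates forced flips, and a nesting order for the blocks at a
cut-vertex. Correctness follows from an invariant on partial drawings in a disk.
The coloring of the edges and the reduction to connected $G$ are taken
from~\cite{abf}.

\begin{algorithm}[t]
  translate the drawing of $H$ into color-constraints on $G$
    \tcp*[r]{Section \ref{sec:vertices}}
  \ForEach{block $B$ of $G$ with more than one edge}{
    compute the SPQR-tree of $B$ and constrain its skeletons
      \tcp*[r]{Section \ref{sec:skeletons}}
    embed each skeleton and combine the results
      \tcp*[r]{Section \ref{sec:bicon}}
  }
  glue the rotations of the blocks at each vertex
    \tcp*[r]{Section \ref{sec:glue}}
  \Return whether the result is planar and satisfies the constraints\;
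  \caption{The test. If a step cannot be carried out, the answer is
    \texttt{false}.}
  \label{alg}
\end{algorithm}

\paragraph{Our Approach.}
We keep the color-constraints of~\cite{frs}, the idea from~\cite{abf} of assigning
faces to bridges, and the plan from~\cite{abf} of treating skeletons separately.
We also use the tree that describes the possible rotations of one vertex, which is
the embedding tree of Bl\"asius and Rutter~\cite{br}. What we add is a direct
translation of color-constraints on a graph into color-constraints on its
skeletons, together with a face coloring, the \emph{witness}, that is inherited
along with them. As a result, no cycle of $H$ is traced through the SPQR-tree, and
parallel edges and cut-vertices are both handled by cutting and splicing cyclic
lists. Algorithm~\ref{alg} verifies its own output, so we never have to classify
the ways in which an instance can fail.

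None of the PC-tree machinery above is needed, and we use no lemma of~\cite{abf}
or~\cite{frs}. In exchange we use the SPQR-tree, which~\cite{frs} avoids. We call
its standard construction unchanged, on graphs that carry no information about
$H$. Section~\ref{sec:peplan} presents the algorithm, and the proofs follow the
summary in Section~\ref{sec:summary}.

\section{Preliminaries}

\paragraph{Circular Orderings.}
An \emph{interval} of a cyclic order is a set of consecutive elements. Disjoint
sets $X$ and $Y$ \emph{alternate} if there are $x,x'\in X$ and $y,y'\in Y$ in the
cyclic order $x,y,x',y'$. Cutting a cyclic order in front of every element of a
non-empty set $F$ breaks it into \emph{$F$-pieces}. Each piece starts with its
only element of $F$, the \emph{leader} of all elements of the piece.

\paragraph{Planar Drawings and Embeddings.}
Input graphs are simple, as loops and parallel edges can be subdivided. We draw on
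the oriented sphere. A prescribed outer face adds no difficulty, since we can
finally choose the point at infinity inside it. An edge consists of two
\emph{darts}, one leaving each end, and $D(v)$ is the set of darts leaving $v$. A
\emph{rotation system} gives each $D(v)$ a cyclic order, the \emph{rotation} at
$v$. It is \emph{planar} if it lists the counter-clockwise orders of a
crossing-free drawing. The face \emph{left} of a dart contains the \emph{corner}
between that dart and the next one in the rotation. As usual, the \emph{embedding}
of a drawing is specified by its rotation system, the face left of each dart, and
the face containing each isolated vertex. For a connected graph, the rotation
system suffices.

A \emph{block} is a maximal biconnected subgraph or a cut-edge. We use three
elementary facts about planar drawings; see~\cite{mt} for background.
\begin{itemize}
\item[(P1)] Consider a non-empty graph without isolated vertices. Its facial walks
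  and its number of faces are determined by the rotation system. A face is bounded
  by one facial walk from each incident component. The incidence graph of
  components and faces is a tree, the \emph{component--face tree}.
\item[(P2)] Two points in different faces are separated by a cycle of the graph.
\item[(P3)] A rotation system is planar if and only if it is planar on each block
  and the darts of no two blocks alternate at any vertex.
\end{itemize}
For the ``if'' part of (P3), note that at a cut-vertex without alternation some
block occupies an interval. The branch containing it can be split off and, by
induction, drawn in a corner of the rest.

Blocks can be computed in linear time, and so can a planar rotation system if one
exists~\cite{cnao}. A triconnected planar graph has only two, which are mirror
images of each other~\cite{whi}.

\paragraph{SPQR-trees.}
Let $B$ be a biconnected planar graph with at least three edges. Its
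\emph{SPQR-tree}~\cite{dt} is a tree $T$ whose leaves are the edges of $B$. Each
inner node $\mu$ has a \emph{skeleton} $\skel(\mu)$, a multigraph on some of the
vertices of $B$ whose edges are identified with the edges of $T$ at $\mu$. For a
skeleton edge $x$, let $B(x)$ be the subgraph formed by the leaves reached from
$\mu$ through $x$. The following properties are standard~\cite{dt,ht73,gm}.
\begin{itemize}
\item[(S1)] The tree and its skeletons have linear total size and can be computed
  in linear time. Each skeleton is a cycle, a simple triconnected graph, or a
  \emph{bond}, which consists of two vertices joined by parallel edges.
\item[(S2)] The vertices that $B(x)$ shares with the remaining edges of $B$ are
  exactly the two ends of $x$.
\item[(S3)] The embeddings of $B$ correspond bijectively to the choices of one
  embedding for each skeleton. For every $\mu$, the embedding of $B$ arises from
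  that of $\skel(\mu)$ by replacing each edge $x$ with a drawing of $B(x)$ close
  to $x$.
\end{itemize}
For a dart $x$ of $\skel(\mu)$ at $v$, let $D(x)$ be the set of darts of $B(x)$ at
$v$. These sets partition $D(v)$. By (S3), they are intervals of the rotation at
$v$, in the same order as the darts $x$. Moreover, each face of the skeleton turns
into a face of $B$, with the corner after $x$ becoming the corner after $D(x)$.

Let $T_v$ be the subtree of $T$ spanned by the edges of $B$ at $v$; we identify
its leaves with $D(v)$. By (S2), its edges at $\mu$ are the darts of $\skel(\mu)$
at $v$. Each edge of $T$ thus lies in exactly two such subtrees, so their total
size is linear.

\section{Partially Embedded Planarity}\label{sec:peplan}

An instance $(G,H,\mathcal H)$ consists of a graph $G$, a subgraph $H$, and an
embedding $\mathcal H$ of $H$, given by the data listed above. A \emph{solution}
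is a planar drawing of $G$ that induces $\mathcal H$ on $H$, and the instance is
\emph{positive} if it has one. Attaching a pendant edge, in both $G$ and $H$, to
each isolated vertex of $H$ does not change the answer. We may therefore assume
that $H$ has no isolated vertices, and also that $H$ is non-empty. The proofs of
the lemmas in this section are in Section~\ref{sec:proofs}.

\subsection{Color-Constrained Vertices}\label{sec:vertices}

In a \emph{constrained graph}, each dart is either \emph{fixed} or \emph{free};
the two darts of an edge may differ in this. The set $F_v$ of fixed darts at $v$
has a prescribed cyclic order $\rho_v$. All fixed darts, and some free ones, have
a \emph{color} $c(d)$. A rotation at $v$ is \emph{valid} if $F_v=\emptyset$, or if
it induces $\rho_v$ on $F_v$ and every colored dart has the color of its leader
with respect to $F_v$. A \emph{valid embedding} is a planar rotation system that
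is valid at every vertex. Subgraphs inherit constraints by restriction.

We constrain $G$ as follows. The fixed darts are those of $H$, ordered as in
$\mathcal H$, and each is colored by the face of $\mathcal H$ on its left. A
\emph{bridge} is an edge outside $H$ with both ends in $H$, or a component of
$G-V(H)$ together with all incident edges. Its vertices in $H$ are its
\emph{attachments}. If a bridge has attachments in at least two components of $H$,
we pick two of these components. A solution must draw the bridge in a face
incident to both, and by (P1) there is at most one such face. If there is none, we
reject. Otherwise all darts of the bridge receive this face as their color. The
darts of the other bridges stay uncolored.

\begin{lemma}\label{lem:sound}
Every valid embedding of $G$ is the rotation system of a solution.
\end{lemma}

Validity does not relate the colors seen at different vertices. A solution does,
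and the next definition records how. A \emph{witness} for a connected constrained
graph is an embedding together with a color for each face such that
\begin{itemize}
\item[(W1)] the fixed darts at each vertex $v$ appear in the order $\rho_v$,
\item[(W2)] the face left of each colored dart $d$ has color $c(d)$, and
\item[(W3)] the faces on the two sides of each free dart have the same color.
\end{itemize}
A corner has the color of its face. The following is immediate from (W2) and (W3).

\begin{observation}\label{obs}
If an interval of a rotation in a witness consists of free darts, then the corners
before, between, and after these darts all have the same color, and so do the
colored darts among them. In particular, the embedding of a witness is valid.
\end{observation}

\begin{lemma}\label{lem:witness}
If the instance is positive, then every block of $G$ has a witness.
\end{lemma}

Witnesses occur only in the analysis; the algorithm never computes one.

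\subsection{Color-Constrained Skeletons}\label{sec:skeletons}

Let $B$ be a biconnected constrained graph with at least three edges that has a
witness. Here $D(v)$, $F_v$, and $\rho_v$ refer to $B$. We constrain each skeleton
of its SPQR-tree by the following rules for a skeleton dart $x$ at a vertex $v$.
\begin{itemize}
\item The dart $x$ is fixed if $D(x)$ contains some but not all darts of $F_v$. As
  $D(x)$ is an interval in the witness, $F_v\cap D(x)$ is then a proper interval
  of $\rho_v$. Let $\last(x)$ be its last dart and set $c(x)=c(\last(x))$. The
  fixed darts of the skeleton at $v$ are ordered like these intervals.
\item Otherwise $x$ is free. If the skeleton has a fixed dart at $v$ and $D(x)$
  contains colored darts, then $x$ takes the color of any one of them. In all
  other cases $x$ is uncolored.
\end{itemize}
If the skeleton has a fixed dart at $v$, then no single set $D(x)$ contains all of
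$F_v$. Consequently,
\begin{equation}\label{eq:free}
  D(x)\cap F_v=\emptyset \quad\text{for each free dart $x$ of such a skeleton at $v$.}
\end{equation}

\begin{lemma}\label{lem:project}
If $B$ has a witness, then (a) every skeleton has a witness, and (b) every choice
of valid embeddings of the skeletons yields a valid embedding of $B$.
\end{lemma}

\subsection{Testing Biconnected Partially Embedded Graphs}\label{sec:bicon}

It remains to embed a single skeleton. A cycle or a triconnected skeleton has at
most two embeddings, and we test each for validity.

For a bond on $u$ and $v$, an embedding is a cyclic order of the edges around $u$;
the order around $v$ is its reverse. Let $E_u$ and $E_v$ be the sets of edges whose
dart at $u$, respectively at $v$, is fixed. Viewed from $u$, the constraints
prescribe a cyclic order on each of these sets. We call the edges of
$W=E_u\cap E_v$ \emph{walls} and proceed in two steps.
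\begin{enumerate}
\item Cut the order of $E_v$ into $W$-pieces, and substitute each piece for its
  wall in the order of $E_u$. If there is no wall, concatenate the two orders,
  each opened at an arbitrary place.
\item Insert the remaining edges one at a time. If an edge has a colored dart, put
  one such dart directly after a fixed dart of the same color in the rotation at
  its vertex. Otherwise put the edge anywhere.
\end{enumerate}

\begin{lemma}\label{lem:skeleton}
If a skeleton has a witness, then this procedure finds a valid embedding of it.
\end{lemma}

\subsection{Non-Biconnected Instances}\label{sec:glue}

Suppose that we have a valid embedding of every block. For a single edge, this is
its only embedding. We build the rotation at a vertex $v$ of $G$ as follows. If
$F_v=\emptyset$, we concatenate the rotations of the blocks at $v$, each opened at
an arbitrary place. Otherwise we again take two steps.
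\begin{enumerate}
\item For each block with fixed darts at $v$, cut its rotation in front of these
  darts. Concatenate all resulting pieces so that their leaders appear in the
  order $\rho_v$.
\item For each other block at $v$, insert its rotation as one interval directly
  after a fixed dart. If the block has a colored dart at $v$, use a fixed dart of
  that color.
\end{enumerate}

\begin{lemma}\label{lem:glue}
If the instance is positive, then this procedure turns any valid embeddings of the
blocks into a valid embedding of $G$.
\end{lemma}

Together with the running time analysis in Section~\ref{sec:time}, these lemmas
give the result of~\cite{abf,frs}.

\begin{theorem}\label{thm:main}
\peplan{} can be decided for any instance $(G,H,\mathcal H)$ in time
$O(|V(G)|+|E(G)|)$. For a positive instance, the rotation system of a solution is
found in the same time.
\end{theorem}

\section{Summary}\label{sec:summary}

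The description of the algorithm is now complete. Its analysis goes down the
decomposition and back up. A solution gives witnesses for the blocks and then for
the skeletons. Valid embeddings of the skeletons give valid embeddings of the
blocks and then of $G$, and hence a solution. Section~\ref{sec:proofs} proves these
implications, and Section~\ref{sec:time} bounds the running time.

\section{Proofs of Correctness}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
In a drawing of some components of $H$, call a face \emph{pure} if all darts that
have it on their left have the same color.

Draw a component $G'$ of $G$ that meets $H$ according to the valid embedding, and
let $H'=H\cap G'$. We claim that every face $\varphi$ of this drawing of $H'$ is
pure. The facial walks are those of $\mathcal H$, so each has a single color. Let
$K_1,\dots,K_m$ be the components of $H'$ incident to $\varphi$, and let $f_j$ be
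the color of the walk of $K_j$ that bounds $\varphi$. Deleting $\varphi$ from the
component--face tree of the drawing leaves one subtree for each $K_j$. Label all
components in that subtree by $f_j$.

Suppose that two labels differ. As $G'$ is connected, some bridge then attaches to
two components with different labels. Both are incident to the face containing the
bridge. This face must be $\varphi$, since otherwise they would lie in the same
subtree. So they are some $K_i$ and $K_j$ with $f_i\ne f_j$, and the bridge has a
color $f$. Take a dart of the bridge at a vertex of $K_i$. Its leader has $\varphi$
on its left and thus has color $f_i$, so validity gives $f=f_i$. In the same way
$f=f_j$. This contradiction proves the claim.

The component--face tree of $\mathcal H$ is connected. Hence the components of $G$
that meet $H$ can be ordered so that each one after the first has a fixed dart $h$
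of the same color as a fixed dart $h'$ of an earlier one. Add them in this order,
placing each inside the face left of $h'$, with the face left of $h$ as its outer
face. Among the faces of the drawn part of $H$, this merges two pure faces of the
same color and changes no other. Put the components that avoid $H$ anywhere.

All faces of the resulting drawing of $H$ are pure. The partition of the darts of
$H$ by their left faces therefore refines the one given by $\mathcal H$. By (P1),
both partitions have the same number of classes, so they are equal. Thus the
drawing induces $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Fix a solution and a block $B$. For each dart $d$ of $B$, let $p_d$ be a point
immediately left of the midpoint of its edge. We claim that if $p_d$ and $p_{d'}$
lie in the same face of $B$, then they lie in the same face of $H$. By (P2), it
suffices to show that no cycle $Z$ of $H$ separates them. This is clear if
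$Z\subseteq B$. Otherwise $Z$ lies in another block and meets $B$ in at most one
point. Removing that point leaves the drawing of $B$ connected. So both midpoints,
and with them $p_d$ and $p_{d'}$, lie on the same side of $Z$.

We can thus color each face of $B$ by the face of $H$ that contains its points
$p_d$. Property (W1) holds in any solution. Property (W2) holds for fixed darts by
definition, and for free darts because a colored bridge lies in the face given by
its color. Property (W3) holds because an edge outside $H$ runs through the
interior of one face of $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:project}]
(a) Embed the skeleton as in the witness for $B$, and give each face the color of
the face of $B$ that it turns into. The corner after a dart $x$ at $v$ then has
the color of the corner after $D(x)$. Property (W1) is inherited from $B$. The
other two follow from Observation~\ref{obs}, as we now check.

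If $x$ is free, then $D(x)$ or its complement in $D(v)$ is an interval of free
darts. So the corners before and after $D(x)$ have the same color, which is (W3).
If $x$ is fixed, then only free darts follow $\last(x)$ within $D(x)$. So the
corner after $D(x)$ has color $c(\last(x))=c(x)$. If $x$ is free and colored, then
$D(x)$ consists of free darts by~\eqref{eq:free}. So \emph{all} colored darts in
$D(x)$ have color $c(x)$, and so does the corner after $D(x)$. This gives (W2).

(b) By (S3), we obtain an embedding of $B$. Consider a vertex $v$. If $|F_v|\le1$,
then validity does not depend on the rotation at $v$, and it holds in the witness.
So let $|F_v|\ge2$, and let $S_v$ be the subtree of $T_v$ spanned by $F_v$. The
edges of $S_v$ at an inner node are exactly the fixed darts of its skeleton at $v$.

Any three darts of $F_v$ are leaves of $S_v$, and the paths between them meet in a
node. There they lie in the sets $D(x)$ of three distinct fixed darts $x$. Since
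the embedding of this skeleton is valid, the three darts appear in the order
prescribed by $\rho_v$. A cyclic order is determined by its triples, so the
rotation at $v$ induces $\rho_v$.

Now let $d$ be a colored free dart at $v$, and let $\mu$ be the node of $S_v$
closest to $d$. Then $\mu$ is an inner node, and $d\in D(y)$ for a free dart $y$ of
$\skel(\mu)$. By the proof of (a), $c(y)=c(d)$. Let $x$ be the leader of $y$ in the
skeleton. By~\eqref{eq:free}, the leader of $d$ is the final fixed dart of the
interval $D(x)$. This is $\last(x)$, because the rotation induces $\rho_v$. Since
the skeleton is validly embedded, $c(\last(x))=c(x)=c(y)=c(d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
A witness is valid, so only bonds need an argument. The walls cut the sphere into
\emph{sectors}, each named by the wall that precedes it around $u$. Without walls,
there is a single sector. Every edge other than a wall has a free dart. By (W3),
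all faces of the witness within one sector therefore have the same color, which we
call the color of that sector.

The witness shows that the two prescribed orders agree on $W$. So Step~1 produces
an order that extends both. The sector of an edge of $E_u\setminus W$ or
$E_v\setminus W$ is determined by one of the prescribed orders, and is thus the
same as in the witness. In particular, each fixed dart has a sector of its own
color on its left.

Suppose that Step~2 places an edge using a dart of color $f$. Then the edge lies in
a sector of color $f$ in the witness. By construction, a skeleton has colored darts
only at vertices with fixed darts, so the validity of the witness provides a fixed
dart of color $f$ at the same vertex. The edge lands in the sector left of such a
dart, which again has color $f$.

Give each face of the new embedding the color of its sector. Every colored dart now
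has the same color on its left as in the witness, and the color changes only across
walls. So we have built another witness, and it is valid.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Consider a vertex $v$ with $F_v\neq\emptyset$. Step~1 preserves the rotation of each
block that it treats and the leader of each of its darts. For a block treated in
Step~2, all colored darts at $v$ have the same color $f$, by
Lemma~\ref{lem:witness} and Observation~\ref{obs}. If there is such a dart, then a
solution draws it in the face $f$, so some fixed dart at $v$ has color $f$. Hence
Step~2 can be carried out, and the resulting rotation is valid.

By (P3), it remains to exclude alternating blocks. A block that is inserted in
Step~2, or at a vertex without fixed darts, occupies an interval and alternates with
no other. If four darts of two blocks from Step~1 alternate, then they lie in four
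different pieces, so their leaders alternate in $\rho_v$. This contradicts (P3)
applied to a solution.
\end{proof}

\section{Linear-Time Implementation}\label{sec:time}

Cyclic orders are stored as doubly-linked lists. To find a fixed dart of a given
color at the current vertex, we use one array indexed by the faces of $\mathcal H$.
We fill it from the fixed darts of that vertex and clear these entries afterwards.
Only the constraints of the skeletons need a separate argument.

\begin{lemma}\label{lem:time}
If $B$ has a witness, then the constraints of all its skeletons can be computed in
time linear in the size of $B$.
\end{lemma}
\begin{proof}
Root $T$ and record depths. The path between two nodes can then be found in time
proportional to its length, by repeatedly climbing from the deeper end.

Consider a vertex $v$. If $|F_v|\le1$, all skeleton darts at $v$ are free and
uncolored. Otherwise, for each $h\in F_v$, walk along the path in $T$ from $h$ to
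its successor $h'$ in $\rho_v$. The walk enters a node through $x$ and leaves it
through $y\ne x$ exactly if $h\in D(x)$ and $h'\in D(y)$. In this case $x$ is fixed,
$\last(x)=h$, and $y$ is the next fixed dart after $x$. Conversely, each fixed dart
$x$ is entered by the walk from $\last(x)$ and by no other. So the walks find all
fixed darts at $v$, with their colors and cyclic orders, in time $O(|T_v|)$.

The free darts that may need a color are the edges of $T_v$ that leave the subtree
$S_v$ spanned by $F_v$. For each, search the part of $T_v$ behind it for a colored
leaf. These parts are disjoint, so this also takes time $O(|T_v|)$. Finally, the
trees $T_v$ have linear total size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let the instance be positive. By Lemmas~\ref{lem:witness}, \ref{lem:project},
\ref{lem:skeleton}, and~\ref{lem:glue}, Algorithm~\ref{alg} constructs a valid
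embedding of $G$. Its steps take linear time, as follows.
\begin{itemize}
\item Graph searches yield the bridges and a rooted component--face tree of
  $\mathcal H$. A face incident to two components is the parent of one of them, so
  each bridge finds its color in constant time.
\item One scan of each $\rho_v$ restricts it to all blocks at $v$. The constrained
  skeletons are obtained from (S1) and Lemma~\ref{lem:time}.
\item A bond is embedded by list operations. Any other skeleton needs one ordinary
  planarity test and two scans of its rotations.
\item The rotation of a block at $v$ is the order of the leaves of $T_v$ when its
  nodes are ordered by the skeleton rotations. Gluing the blocks again needs only
  list operations.
\end{itemize}
So there is an absolute constant $\kappa$ such that, on positive instances, the
construction ends within $\kappa(|V(G)|+|E(G)|)$ steps.

On an arbitrary instance, run the construction and reject if a step cannot be
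carried out or this bound is exceeded. Otherwise accept exactly if the output is a
valid embedding of $G$. This is checked in linear time by scanning the rotations and
by testing Euler's formula on each component. Every positive instance is accepted.
By Lemma~\ref{lem:sound}, every accepted instance is positive, and the output is the
rotation system of a solution.
\end{proof}

\section{Conclusion}

Once color-constraints are placed on darts, they keep their form when we pass from
a graph to its blocks and skeletons. The face coloring of a solution passes down
with them and shows that no local choice can go wrong. A linear-time test for
\peplan{} therefore needs, beyond the standard decompositions of $G$, only walks in
a tree and splices of cyclic lists.

Fink, Rutter, and Sandhya~\cite{frs} ask about more general rotation constraints
that do not come from a drawing. Our proof does not settle this question. Such
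constraints need not admit a witness even when they can be satisfied, and our rules
for bonds and cut-vertices depend on one. It would be interesting to know what can
replace these two rules.

\end{document}
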